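\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\dv}{{\rm div}}
\newcommand{\dist}{{\rm dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Nodal and critical sets with Dini coefficients]{Short proofs of the volume estimates for nodal and critical sets of elliptic equations with Dini coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang and Wang \cite{JW} proved Minkowski estimates for the nodal and critical sets of solutions to $\dv(A\nabla u)=0$ with Dini coefficients, under a doubling assumption. We give short proofs of both estimates. For critical sets, we show that a single polynomial describes the solution at all small scales around a point, and we then slice by a random two-dimensional plane. No almost monotonicity formula, stratification, cone splitting or inductive covering is needed. The proof keeps the explicit constant of \cite{JW} and requires only Dini mean oscillation of the coefficients.
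\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the size of the nodal set and of the critical set,
\[
Z(u)=\{x:u(x)=0\},\qquad C(u)=\{x:\nabla u(x)=0\},
\]
of a solution $u$ to a second order elliptic equation in $\R^n$, $n\ge2$.

Measure estimates for nodal sets with rough coefficients go back to Hardt and Simon \cite{HS}. For smooth coefficients, $\mathcal H^{n-2}$-estimates for singular and critical sets were obtained in \cite{HHL,HHHN}. For Lipschitz coefficients, Cheeger, Naber and Valtorta \cite{CNV} bounded the volume of the $r$-neighborhood of $C(u)$ by $Cr^{2-\epsilon}$. Naber and Valtorta \cite{NV} reached $C^{\Lambda^2}r^2$, where $\Lambda$ bounds the frequency, and Huang and Jiang \cite{HJ} extended this to H\"older coefficients under a doubling assumption. The Dini case is due to Jiang and Wang \cite{JW} and, for singular sets of equations with a potential, to Wang and Zhu \cite{WZ}. The last three papers follow the scheme of \cite{NV}: almost monotonicity, uniqueness of tangent maps, cone splitting, and an inductive covering.

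For harmonic functions, Lin's conjecture \cite{Lin} that $\mathcal H^{n-2}(C(u)\cap B_1)\le C\Lambda^2$ was recently proved up to logarithms by Shen and Zhuge \cite{SZ}, and in full by Foster, Greilhuber, Jiang and Wang \cite{FGJW}. Those two proofs rely on analyticity.

We study weak solutions $u\in W^{1,2}(B_2)$ of
\begin{equation}\label{eq}
\dv(A\nabla u)=0\quad\text{in }B_2\subset\R^n,
\end{equation}
where $A$ is symmetric and
\begin{equation}\label{ell}
(1+\lambda)^{-1}I\le A\le(1+\lambda)I.
\end{equation}
Write $\bar A_B=\fint_BA$. We assume that $A$ has \emph{Dini mean oscillation}:
\begin{equation}\label{dmo}
\fint_{B_s(x)}|A-\bar A_{B_s(x)}|\le\omega(s)\ \text{ for }B_s(x)\subset B_2,\qquad\int_0^1\frac{\omega(t)}t\,dt<\infty.
\end{equation}
Then $u\in C^1$ by \cite{DK}. As in \cite{JW}, the doubling condition for nodal sets is
\begin{equation}\label{dblZ}
\log_4\frac{\fint_{B_{2s}(x)}u^2}{\fint_{B_s(x)}u^2}\le\Lambda\quad\text{for }B_{2s}(x)\subset B_2,
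\end{equation}
and the one for critical sets is
\begin{equation}\label{dblC}
\log_4\frac{\fint_{B_{2s}(x)}|u-u(x)|^2}{\fint_{B_s(x)}|u-u(x)|^2}\le\Lambda\quad\text{for }B_{2s}(x)\subset B_2.
\end{equation}
In both, the denominators are understood to be nonzero. Since $u\in C^1$, iterating \eqref{dblC} as $s\to0$ shows that it forces $\Lambda\ge1$.

\subsection{Nodal sets}
The first result contains \cite[Theorem 1.1]{JW}.

\begin{theorem}\label{thmZ}
Assume \eqref{eq}--\eqref{dmo} and \eqref{dblZ}. There is $C=C(n,\lambda,\omega,\Lambda)$ such that for $0<r\le1$,
\[
\Vol\big(B_r(Z(u))\cap B_1\big)\le Cr,\qquad\mathcal H^{n-1}(Z(u)\cap B_1)\le C.
\]
\end{theorem}

The proof, in Section \ref{secZ}, is a compactness version of the iteration of Hardt and Simon \cite{HS}. The idea is theirs. We only observe that, combined with \cite{DK}, it gives the whole theorem.

\subsection{Interior critical sets}
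The main result is the following.

\begin{theorem}\label{thmC}
There is $C_0=C_0(n,\lambda,\omega)$ with the following property. Assume \eqref{eq}--\eqref{dmo} and \eqref{dblC}, and let $r_0\in(0,1/2]$ satisfy
\begin{equation}\label{r0}
\int_0^{r_0}\frac{\omega(t)}t\,dt\le(2\Lambda)^{-C_0\Lambda}.
\end{equation}
Then for $0<r\le1$,
\[
\Vol\big(B_r(C(u))\cap B_1\big)\le C_0^{\Lambda^2}r_0^{-2}r^2,\qquad
\mathcal H^{n-2}(C(u)\cap B_1)\le C_0^{\Lambda^2}r_0^{-2}.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.5]{JW}. There the modulus of continuity of $A$ is at most $\omega$, so \eqref{dmo} holds with $2\omega$. The bound there is $C^{\Lambda^2}r_0^{-n}r^2$, where $r_0<1/2$ is defined by
\[
\omega(\kappa r_0)+\int_0^{\kappa r_0}\frac{\omega(t)}t\,dt=C^{-\Lambda^2},\qquad\kappa=100(1+\lambda).
\]
For $C\ge2\cdot4^{C_0}$ this radius satisfies \eqref{r0} with $2\omega$, and $r_0^{-2}\le r_0^{-n}$. We do not revisit the applications to sub-level sets and boundary critical sets that \cite{JW} derives from the two estimates.
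\end{remark}

The proof of Theorem \ref{thmC} has three steps.
\begin{enumerate}
\item Around each critical point $x$, one polynomial of degree $O(\Lambda)$ approximates $u-u(x)$ at all small scales (Section \ref{secP}).
\item Hence, for at least half of all $2$-planes $\Pi$, a thin cone around $x+\Pi$ contains critical points at only $O(\Lambda^2)$ dyadic distances from $x$ (Section \ref{secR}).
\item A set in which every point sees only $K$ dyadic distances has at most $C^K$ elements. We apply this in thin boxes parallel to $\Pi$ (Section \ref{secV}).
\end{enumerate}

Several ingredients have earlier sources. Lemma \ref{lemA} is a Campanato iteration, and summing its errors over scales is also the basis of \cite[Section 5]{JW}. Lemma \ref{lemL} is a discrete relative of Levinson's theorem on asymptotic integration \cite{Lev}. Slicing critical sets by $2$-planes appears in \cite{HS,HHL,HHHN}. Shen and Zhuge \cite{SZ} combine the rank of the Hessian, the area formula and B\'ezout's inequality, as we do in Lemma \ref{lemR}. Counting components by critical points is classical \cite{Mil}. Counting exceptional scales is the starting point of \cite{CNV}, and Step 3 is related to the coding argument of Jones \cite{Jon} and to the cone argument of Martikainen and Orponen \cite{MO}.

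\medskip
\noindent\textbf{Notation.} Constants $C$ depend only on $n,\lambda,\omega$ unless stated otherwise, and may change from line to line. Given an integer $d\ge2$, we write
\[
a\lesssim b\quad\text{if}\quad a\le d^{Cd}\,b,
\]
and $a\approx b$ if $a\lesssim b\lesssim a$. For a function $f$ and a polynomial $p=\sum_\alpha a_\alpha y^\alpha$ we set
\[
\|f\|_s=\fint_{B_s}|f|,\qquad[p]_s=\max_\alpha|a_\alpha|s^{|\alpha|}.
\]
A function is \emph{$\lambda$-harmonic} if it solves $\dv(\bar A\nabla h)=0$ for some constant symmetric $\bar A$ satisfying \eqref{ell}. A \emph{dyadic interval} is an interval $(2^{i-1},2^i]$ with $i\in\mathbb Z$.

\section{Preliminaries}

We use one regularity theorem for variable coefficients.

\begin{theorem}[Dong--Kim \cite{DK}]\label{thmDK}
Under \eqref{eq}--\eqref{dmo}, $u\in C^1(B_2)$. There are a constant $C$ and a modulus of continuity $\mu$, depending only on $n,\lambda,\omega$, such that the following holds. If $B_{2s}(x)\subset B_2$, $s\le1/4$, $c\in\R$ and $H^2=\fint_{B_{2s}(x)}|u-c|^2$, then for $y,y'\in B_s(x)$,
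\[
s|\nabla u(y)|\le CH,\qquad s|\nabla u(y)-\nabla u(y')|\le\mu(|y-y'|/s)\,H.
\]
\end{theorem}

This is \cite[Theorem 1.5]{DK} with the two estimates obtained in its proof, combined with Caccioppoli's inequality. The bounds are uniform in $s$, because replacing $\omega(t)$ by $\omega(st)$ does not increase the integrals $\int_0^\rho\omega(t)\,dt/t$.

For $s\le t\le2s$, the mean oscillation of $A$ on $B_s(x)$ is at most $2\fint_{B_s(x)}|A-\bar A_{B_t(x)}|\le2^{n+1}\omega(t)$. Therefore
\begin{equation}\label{osc}
\fint_{B_s(x)}|A-\bar A_{B_s(x)}|\le C\int_s^{2s}\frac{\omega(t)}t\,dt\quad\text{if }B_{2s}(x)\subset B_2.
\end{equation}

Next we recall two classical facts about polynomials. Let $\deg p\le d$. The Remez inequality of Brudnyi and Ganzburg \cite{BG} states that $\sup_{B_2}|p|\le(4n|B_2|/|S|)^d\sup_S|p|$ for measurable $S\subset B_2$. Markov's bound for coefficients, applied in each variable, gives $[p]_1\le C^d\sup_{B_2}|p|$. Thus
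\begin{equation}\label{remez}
[p]_1\le(C/|S|)^d\sup_S|p|.
\end{equation}
Taking $S=B_1\cap\{|p|\le2\|p\|_1\}$ and rescaling, we obtain $[p]_s\lesssim\|p\|_s$. The other bounds below follow by summing monomials:
\begin{equation}\label{norms}
\|p\|_s\approx[p]_s\approx[p]_{2s},\qquad\sup_{B_{2s}}\big(s|\nabla p|+s^2|\nabla^2p|\big)\lesssim[p]_s.
\end{equation}
The second fact is \emph{B\'ezout's inequality}: a polynomial map $\R^2\to\R^2$ of degree at most $l$ takes any given value at no more than $l^2$ points with nonzero Jacobian.

Finally, the codimension two comes from the following well-known observation.

\begin{lemma}\label{lemH}
If $h$ is $\lambda$-harmonic in a ball, then $|\nabla^2h|^2\le C\sum_J|J|$, where $J$ runs over the $2\times2$ minors of $\nabla^2h$. If moreover $h\not\equiv0$, then $\mathcal H^{n-1}(Z(h)\cap C(h))=0$.
\end{lemma}

\begin{proof}
A symmetric matrix $T=\pm\xi\otimes\xi$ of rank one has ${\rm tr}(\bar AT)=\pm\bar A\xi\cdot\xi\ne0$. So a symmetric $T$ with $|T|=1$ and ${\rm tr}(\bar AT)=0$ has a nonzero $2\times2$ minor. The inequality follows by compactness in $(\bar A,T)$.

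If $h\not\equiv0$, its zeros have finite order by analyticity. At a zero of order $l\ge2$, some derivative $g$ of order $l-2$ has $\nabla^2g\ne0$, so $\nabla^2g$ has rank at least two. All zeros of order $l$ lie in $\{\nabla g=0\}$, which near this point is contained in a submanifold of codimension two.
\end{proof}

\section{Uniform volume estimates for nodal sets}\label{secZ}

In this section we assume \eqref{dblZ} and put $E=Z(u)\cap B_{3/2}$. The later sections do not depend on this one.

\begin{lemma}\label{lemZ}
There is $N=N(n,\lambda,\omega,\Lambda)\ge8$ such that for $x\in E$ and $0<s\le1/N$, the set $E\cap B_s(x)$ is covered by at most $N$ graphs of $1$-Lipschitz functions over hyperplanes, together with finitely many balls $B_{s_i}(x_i)$ satisfying
\[
x_i\in E,\qquad s_i\ge s/N,\qquad\sum_is_i^{n-1}\le(s/2)^{n-1}.
\]
\end{lemma}

\begin{proof}
Suppose that for every $N\ge8$ there is a counterexample $(A_N,u_N,x_N,s_N)$. Let $v_N$ be the multiple of $u_N(x_N+s_N\,\cdot)$ with $\fint_{B_1}v_N^2=1$. Then $v_N(0)=0$ and $\fint_{B_4}v_N^2\le16^\Lambda$. By Theorem \ref{thmDK}, a subsequence converges in $C^1(\overline{B_{3/2}})$ to some $h\not\equiv0$. By \eqref{osc}, $h$ is $\lambda$-harmonic.

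By Lemma \ref{lemH}, we can cover $Z(h)\cap C(h)\cap\overline{B_1}$ by finitely many open balls whose radii satisfy $\sum(2\rho_i)^{n-1}\le2^{1-n}$. The rest of $Z(h)\cap\overline{B_1}$ is compact. Cover it by finitely many open balls in $B_{3/2}$, on each of which $|\nabla h-\xi|\le|\xi|/4$ for some constant vector $\xi\ne0$.

For large $N$, these two families cover $Z(v_N)\cap\overline{B_1}$, and $|\nabla v_N-\xi|\le|\xi|/2$ on each ball of the second family. Two zeros $y,y'$ of $v_N$ in such a ball satisfy $|\xi\cdot(y-y')|\le|\xi||y-y'|/2$, so the zeros in that ball lie on a $1$-Lipschitz graph over $\xi^\perp$. Now undo the scaling. Discard the balls of the first family that miss $E$, and replace the others by balls of twice the radius centered in $E$. For large $N$ this is a cover of the required kind, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmZ}]
We may assume $r\le1/N$. Let $F(s)$ be the least number such that every set $E\cap B_s(x)$, $x\in E$, can be covered by $F(s)$ balls of radius $r$. We claim that
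\[
F(s)\le C_1(s/r)^{n-1}\quad\text{for }r/N\le s\le1/N.
\]
For $s\le r$ this holds if $C_1\ge N^{n-1}$. Let $s>r$, and suppose that the claim holds on $[r/N,s/2]$. This interval contains the radii $s_i$ of Lemma \ref{lemZ}, so
\[
F(s)\le C(n)N(s/r)^{n-1}+C_1\sum_i(s_i/r)^{n-1}\le\big(C(n)N+C_1/2\big)(s/r)^{n-1}.
\]
With $C_1=2C(n)N^n$, the claim follows by induction over the intervals $(2^ir,2^{i+1}r]$. Taking $s=1/N$, we cover $E$ by $C(n,N)r^{1-n}$ balls of radius $r$. This gives both estimates.
\end{proof}

\section{Polynomial approximation at all scales}\label{secP}

From now on we assume \eqref{dblC} and put $E=C(u)\cap B_{3/2}$. We first fix the parameters. Let $d$ be the least power of two with $d\ge2\Lambda+n$. For a large integer $L$, set
\[
\sigma=d^{-2L}=2^{-m},\qquad\delta=\sigma^{d/2}=d^{-Ld},\qquad r_1=\sigma r_0/2,\qquad s_j=2^{-j}r_1.
\]
The constants in $\lesssim$ do not depend on $L$. Hence any fixed positive power of $\delta$ absorbs them once $L$ is large in terms of $n,\lambda,\omega$. We use this finitely many times, and take $L$ large enough for all of them. Since $d\le C\Lambda$, condition \eqref{r0} with $C_0$ large gives
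\begin{equation}\label{small}
\int_0^{r_0}\frac{\omega(t)}t\,dt\le\delta^3.
\end{equation}

For $x\in E$, write
\[
v(y)=v_x(y)=u(x+y)-u(x),\qquad M(s)=M_x(s)=\Big(\fint_{B_s}v^2\Big)^{1/2}.
\]
For $s\le r_0/2$ we have $M(2s)\le2^\Lambda M(s)$. Theorem \ref{thmDK} and the inequality $M(s)^2\le\|v\|_s\sup_{B_s}|v|$ then give
\begin{equation}\label{grad}
s\sup_{B_s}|\nabla v|\lesssim M(s),\qquad\|v\|_s\le M(s)\lesssim\|v\|_s.
\end{equation}
The main result of this section is the following.

\begin{theorem}\label{thmP}
For each $x\in E$ there is a polynomial $p=p_x$ of degree at most $d$, with $p(0)=0$ and $\nabla p(0)=0$, such that
\begin{enumerate}
\item[(a)] $[p]_s\approx M(s)$ and $\|v-p\|_s\lesssim\delta M(s)$ for all $0<s\le r_1$;
\item[(b)] for each $j\ge0$ there is a $\lambda$-harmonic polynomial $p_j$ of degree at most $d$ with $[p-p_j]_{s_j}\lesssim\delta[p]_{s_j}$.
\end{enumerate}
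\end{theorem}

We first approximate at each scale separately, with summable errors.

\begin{lemma}\label{lemA}
There are $\lambda$-harmonic polynomials $p_j$, $j\ge0$, of degree at most $d$ such that the numbers $\epsilon_j=\|v-p_j\|_{s_j}/M(s_j)$ satisfy $\sum_{j\ge0}\epsilon_j\lesssim\delta$.
\end{lemma}

\begin{proof}
For $-m\le j<0$ put $p_j=0$, so that $\epsilon_j\le1$. For $j\ge-m$ we construct $p_{j+m}$ as follows. Let $s=s_j\le r_0/2$, $\bar A=\bar A_{B_s(x)}$ and $\omega_j=\fint_{B_s(x)}|A-\bar A|$. Let $\Gamma$ be the fundamental solution of $\dv(\bar A\nabla\,\cdot)$, and put
\[
f=\big(\bar A-A(x+\cdot)\big)\nabla v\,1_{B_s},\qquad w=\sum_i\partial_i\Gamma*f_i.
\]
Then $h=v-w$ solves $\dv(\bar A\nabla h)=0$ in $B_s$. Since $|\nabla\Gamma(y)|\le C|y|^{1-n}$, Young's inequality and \eqref{grad} give
\[
\|w\|_s\le Cs\|f\|_s\lesssim\omega_jM(s).
\]
Let $p_{j+m}$ be the Taylor polynomial of $h$ of degree $d$ at $0$. It is $\lambda$-harmonic.

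To estimate the remainder, consider the kernel
\[
\phi(z)=c\,\big(1-4(1+\lambda)s^{-2}\bar A^{-1}z\cdot z\big)_+^{d+2},\qquad\int\phi=1.
\]
It is of class $C^{d+1}$ and supported in $\overline{B_{s/2}}$. Since $c\le C^ds^{-n}$, we have $|\partial^\alpha\phi|\lesssim s^{-n-d-1}$ for $|\alpha|=d+1$. For such $\alpha$ we have $\partial^\alpha p_j=0$, so the mean value property gives, in $B_{s/2}$,
\[
|\partial^\alpha h|=|\partial^\alpha h*\phi|=|(h-p_j)*\partial^\alpha\phi|\lesssim s^{-d-1}\|h-p_j\|_s.
\]
By Taylor's formula, $\|h-p_{j+m}\|_{\sigma s}\lesssim\sigma^{d+1}\|h-p_j\|_s$. Hence
\[
\|v-p_{j+m}\|_{\sigma s}\lesssim\sigma^{d+1}\|v-p_j\|_s+\sigma^{-n}\|w\|_s.
\]
Divide by $M(\sigma s)\ge\sigma^\Lambda M(s)$. Since $\Lambda\le d/2$ and $n+\Lambda\le d$, we get
\[
\epsilon_{j+m}\lesssim\sigma\delta\,\epsilon_j+\delta^{-2}\omega_j.
\]
By \eqref{osc} and \eqref{small}, $\sum_{j\ge-m}\omega_j\le C\delta^3$. So every partial sum $\Sigma$ of $\sum_{j\ge0}\epsilon_j$ satisfies $\Sigma\lesssim\sigma\delta(m+\Sigma)+\delta$. Since $m\sigma\le1$ and $L$ is large, $\Sigma\lesssim\delta$.
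\end{proof}

The next lemma merges these polynomials into one. It involves no differential equation.

\begin{lemma}\label{lemL}
Let $p_j$, $j\ge0$, be polynomials of degree at most $d$ with
\[
[p_{j+1}-p_j]_{s_j}\le\eta_j[p_j]_{s_j},\qquad\eta_j\ge0,\qquad\eta:=\sum_j\eta_j\le\tfrac12.
\]
Then there is a polynomial $p$ of degree at most $d$ with $[p-p_j]_{s_j}\le2\eta[p_j]_{s_j}$ for all $j$.
\end{lemma}

\begin{proof}
Write $p_j=\sum a^j_\alpha y^\alpha$ and $W_l(j)=s_j^{-l}[p_j]_{s_j}$. Then
\[
|a^j_\alpha|\le W_{|\alpha|}(j),\qquad|a_\alpha^{j+1}-a_\alpha^j|\le\eta_jW_{|\alpha|}(j).
\]
We claim that for all $l$ and all $i\le i'$,
\begin{equation}\label{three}
\max_{i\le j\le i'}W_l(j)\le2\max\{W_l(i),W_l(i')\}.
\end{equation}
Let $j$ attain the maximum on the left, and choose $\beta$ with $|a^j_\beta|=W_{|\beta|}(j)$. In the identity $W_{|\beta|}(t)=s_t^{l-|\beta|}W_l(t)$, the factor $s_t^{l-|\beta|}$ is monotone in $t$. Choose the endpoint $e\in\{i,i'\}$ so that this factor does not increase as $t$ moves from $j$ to $e$. For all $t$ between $j$ and $e$ we then have $W_{|\beta|}(t)\le W_{|\beta|}(j)=|a_\beta^j|$. Hence $|a^e_\beta-a^j_\beta|\le\eta|a^j_\beta|$, and so
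\[
W_{|\beta|}(e)\ge|a_\beta^e|\ge\tfrac12W_{|\beta|}(j).
\]
Multiplying by $s_e^{|\beta|-l}\ge s_j^{|\beta|-l}$ gives $W_l(e)\ge\frac12W_l(j)$, which proves \eqref{three}.

Now fix $\alpha$. By \eqref{three},
\[
|a_\alpha^i-a_\alpha^{i'}|\le2\eta\max\{W_{|\alpha|}(i),W_{|\alpha|}(i')\}.
\]
So the closed intervals with centers $a^j_\alpha$ and radii $2\eta W_{|\alpha|}(j)$ intersect pairwise. They therefore have a common point $a_\alpha$. Take $p=\sum a_\alpha y^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
Take $p_j$ from Lemma \ref{lemA}. Since $\epsilon_j\lesssim\delta$, \eqref{norms} and \eqref{grad} give $[p_j]_{s_j}\approx M(s_j)$. Also
\[
[p_{j+1}-p_j]_{s_j}\lesssim\|p_{j+1}-v\|_{s_{j+1}}+\|v-p_j\|_{s_{j+1}}\lesssim(\epsilon_{j+1}+\epsilon_j)[p_j]_{s_j}.
\]
So Lemma \ref{lemL} applies with $\eta\lesssim\delta$. The resulting polynomial $p$ satisfies (b), and it satisfies (a) for $s=s_j$. By doubling and \eqref{norms}, (a) follows for $s_{j+1}<s<s_j$. Finally, $\nabla u(x)=0$ gives $[p]_s\approx M(s)=o(s)$ as $s\to0$. Hence $p$ has no constant or linear term.
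\end{proof}

As a consequence, $p_x$ locates the other critical points.

\begin{corollary}\label{corP}
If $x$ and $x'=x+y$ lie in $E$ and $0<|y|\le r_1/2$, then
\[
|y|\,|\nabla p_x(y)|\lesssim\delta[p_x]_{|y|}.
\]
\end{corollary}

\begin{proof}
Let $s=|y|$, and consider
\[
g(z)=(p_x-v_x)(y+z)+(v_{x'}-p_{x'})(z)=p_x(y+z)-p_{x'}(z)+u(x)-u(x').
\]
This is a polynomial of degree at most $d$ with $\nabla g(0)=\nabla p_x(y)$. By \eqref{grad}, $M_{x'}(s)\le s\sup_{B_{2s}}|\nabla v_x|\lesssim M_x(2s)$. So \eqref{norms} and Theorem \ref{thmP}(a) give
\[
s|\nabla g(0)|\lesssim\|g\|_s\lesssim\delta M_x(2s)+\delta M_{x'}(s)\lesssim\delta[p_x]_s.\qedhere
\]
\end{proof}

\section{Critical points near a random plane}\label{secR}

Let $\Pi$ be a random two-dimensional linear subspace of $\R^n$ with the rotation invariant distribution. (If $n=2$, then $\Pi=\R^2$.) The goal of this section is the following.

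\begin{theorem}\label{thmR}
For each $x\in E$ there is an open set $\mathcal G_x$ of planes, of probability at least $1/2$, such that for $\Pi\in\mathcal G_x$ the set
\[
\big\{|y|:\ x+y\in E,\ \ 0<|y|\le r_1/2,\ \ \dist(y,\Pi)\le\delta|y|\big\}
\]
meets at most $12d^2$ dyadic intervals.
\end{theorem}

Let $\tau$ be uniform in $(1,2)$ and independent of $\Pi$, and let $\gamma=\Pi\cap\partial B_\tau$. We first show that this random circle usually avoids the set where the gradient of a harmonic polynomial is small.

\begin{lemma}\label{lemR}
Let $q$ be a $\lambda$-harmonic polynomial of degree at most $d$ in which some nonconstant monomial has a coefficient of modulus at least $1/2$. Then for $t>0$,
\[
\mathbb P\big(\min_\gamma|\nabla q|\le t\big)\le Cd\,t^{1/(2d)}.
\]
\end{lemma}

\begin{proof}
Let $S=B_2\cap\{|\nabla q|\le2t\}$. Some partial derivative of $q$ has $[\partial_iq]_1\ge1/2$, so \eqref{remez} gives $|S|\le Ct^{1/d}$.

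Each $2\times2$ minor $J$ of $\nabla^2q$ is the Jacobian of a map $(\partial_aq,\partial_bq)$ restricted to the translates of a coordinate plane. This map sends $S$ into a disk of radius $2t$. By the area formula and B\'ezout's inequality, the integral of $|J|$ over each such slice of $S$ is at most $4\pi t^2d^2$. Integrating over the slices and using Lemma \ref{lemH}, we obtain
\[
\int_S|\nabla^2q|^2\le Cd^2t^2.
\]

Suppose that $\min_\gamma|\nabla q|\le t$. Then either $\gamma\subset S$, or $\gamma\cap S$ contains an arc along which $|\nabla q|$ rises from $t$ to $2t$. In both cases
\[
\int_{\gamma\cap S}\big(1+t^{-1}|\nabla^2q|\big)\,d\mathcal H^1\ge1.
\]
By rotation invariance and polar coordinates, $\mathbb E\int_\gamma g\le C\int_{B_2}g$ for every Borel function $g\ge0$. With the Cauchy--Schwarz inequality, the probability in question is therefore at most
\[
C\int_S\big(1+t^{-1}|\nabla^2q|\big)\le C|S|+Cd|S|^{1/2}\le Cd|S|^{1/2}.\qedhere
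\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmR}]
Let $p=p_x=\sum a_\alpha y^\alpha$. For $j\ge0$ put $\hat p_j(y)=p(s_jy)/[p]_{s_j}$, so that $[\hat p_j]_1=1$.

\smallskip
\textbf{Step 1: The $\hat p_j$ have few shapes.} Let $P_l$ be the homogeneous part of $p$ of degree $l$. Call $j$ \emph{mixed} if $[P_l]_{s_j}>\delta[p]_{s_j}$ for two different $l$. For these two degrees, the ratio $[P_l]_{s_j}/[P_{l'}]_{s_j}$ lies in $(\delta,1/\delta)$. As a function of $j$, this ratio is a geometric progression with quotient $2^{l'-l}$. So there are at most $d^2(2\log_2(1/\delta)+1)\le3Ld^4$ mixed indices. If $j$ is not mixed, then $\big[\hat p_j-P_l/[P_l]_1\big]_1\le\delta$ for some $l$.

Let $\mathcal I$ consist of the mixed indices and of one unmixed index for each $l$ that occurs. Then $\#\mathcal I\le4Ld^4$. For $i\in\mathcal I$ put $q_i(y)=p_i(s_iy)/[p]_{s_i}$, with $p_i$ from Theorem \ref{thmP}(b). Then
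\begin{equation}\label{net}
\text{for every }j\ge0\text{ there is }i\in\mathcal I\text{ with }[\hat p_j-q_i]_1\lesssim\delta.
\end{equation}

\textbf{Step 2: Choice of the plane.} Since $[\hat p_i-q_i]_1\lesssim\delta$ and $\hat p_i(0)=0$, Lemma \ref{lemR} applies to each $q_i$. Take $t=\delta^{1/3}$, so that $t^{1/(2d)}=d^{-L/6}$. The probability that $\min_\gamma|\nabla q_i|\le t$ for some $i\in\mathcal I$ is at most $CLd^{5-L/6}$. For large $L$ this is at most $1/2$, uniformly in $d\ge2$.

The remaining pairs $(\Pi,\tau)$ form an open set. Let $\mathcal G_x$ be its projection to the space of planes. Then $\mathcal G_x$ is open and has probability at least $1/2$. Fix $\Pi\in\mathcal G_x$ and a corresponding $\tau$. By \eqref{net} and \eqref{norms},
\begin{equation}\label{circles}
|\nabla\hat p_j|\ge\tfrac12\delta^{1/3}\quad\text{on }\gamma,\text{ for all }j\ge0.
\end{equation}

\textbf{Step 3: Counting the scales.} On $\Pi$, consider the polynomial
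\[
Q(z)=|z|^2|\nabla p(z)|^2-\delta\sum_\alpha a_\alpha^2|z|^{2|\alpha|},
\]
which has degree at most $2d$. Note that $\sum_\alpha a_\alpha^2|z|^{2|\alpha|}\approx[p]_{|z|}^2$. On the circle $|z|=\tau s_j$, \eqref{circles} gives $|z||\nabla p(z)|\ge\frac12\delta^{1/3}[p]_{s_j}$. Hence $Q>0$ on all these circles.

Let $y$ be as in the statement, and let $z$ be its projection to $\Pi$. Then $|y-z|\le\delta|y|$ and $|z|\le|y|\le2|z|$. Corollary \ref{corP} and \eqref{norms} give $|z||\nabla p(z)|\lesssim\delta[p]_{|z|}$, so $Q(z)<0$. Thus $z$ lies in one of the annuli $\{\tau s_{j+1}<|z|<\tau s_j\}\subset\Pi$, $j\ge0$. Each annulus accounts for at most three dyadic intervals containing $|y|$.

It remains to show that $Q$ takes negative values in at most $4d^2$ of these annuli. Take any finite collection of annuli in which it does. By Sard's theorem, the map $\nabla_\Pi Q:\Pi\to\Pi$ has arbitrarily small regular values $\xi$. For small $\xi$, the function $Q(z)-\xi\cdot z$ is still positive on the boundary of each chosen annulus and negative somewhere inside, so it has an interior minimum there. Each chosen annulus thus contains a solution of $\nabla_\Pi Q=\xi$ with nonzero Jacobian. By B\'ezout's inequality there are at most $(2d)^2$ such solutions.
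\end{proof}

\section{Volume estimates for critical sets}\label{secV}

The last ingredient is an elementary counting lemma.

\begin{lemma}\label{lemK}
Let $Y\subset\R^n$ be finite. Suppose that for each $x\in Y$, the distances from $x$ to the other points of $Y$ lie in at most $K$ dyadic intervals. Then $\#Y\le C(n)^K$.
\end{lemma}

\begin{proof}
We use induction on $K$. If $K=0$, then $\#Y\le1$. Let $K\ge1$ and $\Delta={\rm diam}\,Y>0$, and split $Y$ into at most $C(n)$ pieces of diameter at most $\Delta/4$. Every $x\in Y$ is at distance at least $\Delta/2$ from some point of $Y$. The dyadic interval containing that distance contains no number less than or equal to $\Delta/4$. So each piece satisfies the hypothesis with $K-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Fix $L$ as in the previous sections, and let $0<r\le r_1$. Let $X$ be a maximal subset of $E$ whose points are at mutual distance at least $r$. By Theorem \ref{thmR} and averaging, there is one plane $\Pi$ such that
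\[
X'=\{x\in X:\Pi\in\mathcal G_x\}\quad\text{satisfies}\quad\#X'\ge\tfrac12\#X.
\]
Tile $\R^n$ by boxes with two sides of length $r_1/(2\sqrt n)$ parallel to $\Pi$, and $n-2$ sides of length $r/(2\sqrt n)$ orthogonal to $\Pi$. At most $Cr_1^{-2}r^{2-n}$ of them meet $B_{3/2}$.

Let $x$ and $x+y$ be distinct points of $X'$ in the same box. Then $r\le|y|\le r_1/2$ and $\dist(y,\Pi)\le r$. So either $|y|\in[r,r/\delta]$, or $\dist(y,\Pi)\le\delta|y|$ and Theorem \ref{thmR} applies. Hence the points of $X'$ in any one box satisfy the hypothesis of Lemma \ref{lemK} with
\[
K=\log_2(1/\delta)+2+12d^2\le(L+13)d^2.
\]
Since $d\le C\Lambda$ and $r_1=d^{-2L}r_0/2$, we conclude that
\[
\#X\le C(n)^{K+1}r_1^{-2}r^{2-n}\le C^{\Lambda^2}r_0^{-2}r^{2-n}.
\]
The balls $B_r(x)$, $x\in X$, cover $E$. Letting $r\to0$ gives the Hausdorff estimate. The balls $B_{2r}(x)$, $x\in X$, cover $B_r(C(u))\cap B_1$, which gives the volume estimate for $r\le r_1$. For $r_1<r\le1$ it follows from
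\[
\Vol(B_1)\le C(r/r_1)^2\le C^{\Lambda^2}r_0^{-2}r^2.\qedhere
\]
\end{proof}

\end{document}
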